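# Mader's path-packing theorems in countable graphs, and the Lovász–Cherkassky theorem with odd cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joó extended the Lovász–Cherkassky theorem to all infinite inner Eulerian graphs. He conjectured that, without the parity assumption, Mader's theorem on edge-disjoint $T$-paths extends in the same structural way. We prove this conjecture for all countable graphs. More generally, we prove it for graphs and terminal sets of any cardinality, provided there is no uncountable family of pairwise disjoint odd inner cuts. The result contains the infinite Lovász–Cherkassky theorem as the case with no odd inner cut. We also prove infinite versions of Gallai's and Mader's vertex-disjoint theorems for a class containing all countable graphs and all rayless graphs.

## 1. Introduction

Graphs may have parallel edges but no loops, and paths are finite. For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$. This cut is *odd* if its size is a finite odd number. Given a set $T$ of terminals, a *$T$-path* joins two distinct terminals and has no inner vertex in $T$. The graph is *inner Eulerian* if no set $X$ disjoint from $T$ has an odd cut.

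### Previous results

Lovász [13] and Cherkassky [6] determined the maximum number of edge-disjoint $T$-paths in a finite inner Eulerian graph. Joó [10] proved a structural version for infinite graphs with countable $T$, and later removed the countability assumption.

**Theorem J** (Joó [11]). *Let $G$ be inner Eulerian with respect to $T$.*

1. *There is a system $\mathcal P$ of edge-disjoint $T$-paths such that, for each $t\in T$, some cut separating $t$ from $T-t$ consists of exactly one edge from each path of $\mathcal P$ ending at $t$.*
2. *If, for each $t\in T$, the edges at $t$ can be covered by edge-disjoint $T$-paths, then a single such system covers the edges at all terminals.*

There are also versions with ends as terminals [4, 9], again under parity assumptions.

For finite graphs, Mader [14] removed the parity assumption, and Gallai [8] and Mader [15] solved the vertex-disjoint and internally disjoint problems. Joó conjectured infinite versions of these theorems [10, Conjectures 1.5, 5.4 and 5.9]. A path system $\mathcal P$ is *strongly maximal* if $|\mathcal Q\setminus\mathcal P|\le|\mathcal P\setminus\mathcal Q|$ for every system $\mathcal Q$ of the same kind. The conjectures assert that strongly maximal systems and dual certificates exist.

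The previously known cases that I am aware of are Theorem J, the infinite Menger theorem [1, 3] and the infinite matching theorem [2]. To my knowledge, the conjectures were open even for countable graphs.

### New results

A *$T$-partition* is a family $(X_t)_{t\in T}$ of disjoint vertex sets with $X_t\cap T=\{t\}$. Its *components* are the components of $G-\bigcup_tX_t$.

For a component $Y$, let $G_Y$ be the graph on $Y\cup T$ formed by $G[Y]$ and $\delta(Y)$, where each edge end in $X_t$ is replaced by $t$. A set $D\subseteq\delta(Y)$ is *coverable* if some system of edge-disjoint $T$-paths in $G_Y$ uses all edges of $D$ and no other edge of $\delta(Y)$. Call $Y$ *critical* if $\delta(Y)$ is not coverable but $\delta(Y)-e$ is coverable for every $e\in\delta(Y)$.

**Theorem A.** *Let $G$ be a graph of any cardinality and let $T\subseteq V(G)$, $|T|\ge2$. Suppose that no component of $G-T$ contains uncountably many sets whose cuts in $G$ are odd and pairwise disjoint. Then there are a system $\mathcal P$ of edge-disjoint $T$-paths and a $T$-partition $(X_t)$ such that:*

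- **(A1)** *Each $P\in\mathcal P$, with ends $s$ and $t$ say, consists of an initial segment in $X_s$, a possibly empty segment in a component, and a final segment in $X_t$.*
- **(A2)** *$\mathcal P$ uses every edge between two different sets $X_t$, and all but at most one edge of $\delta(Y)$ for each component $Y$.*
- **(A3)** *If $\delta(Y)$ has an unused edge, then $Y$ is critical and contains a set whose cut is odd.*

*In particular, $\mathcal P$ is strongly maximal.*

Conditions (A1) and (A2) are the complementary slackness conditions of Mader's theorem. Every countable graph satisfies the hypothesis, so Theorem A proves [10, Conjecture 5.4] for countable graphs.

If $G$ is inner Eulerian, then (A3) forces all edges of every $\delta(X_t)$ to be used, and we recover Theorem J(1) in full. Our proof uses Theorem J, so it extends that theorem and does not reprove it.

The core of the proof is a vertex-disjoint theorem. If the terminals are coloured, a *link* is a $T$-path whose ends have different colours. Links are Mader's $\mathcal S$-paths.

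**Theorem B.** *Let $G$ be a graph without the $\aleph_1$-regular tree as a minor, for example a countable or a rayless graph. Let $T\subseteq V(G)$.*

1. *For every colouring of $T$ there is a strongly maximal system of vertex-disjoint links, and it has a dual certificate as in Lemma 2.*
2. *There is a strongly maximal system of internally disjoint $T$-paths.*
3. *There are a strongly maximal system $\mathcal P$ of vertex-disjoint $T$-paths and a set $X\subseteq V(\bigcup\mathcal P)$ with at most one vertex on each path, such that in every component of $G-X$ the paths of $\mathcal P$ inside that component cover all but at most one terminal.*

This proves [10, Conjectures 1.5 and 5.9] for these graphs. I do not settle the conjectures for all uncountable graphs.

The use of maximal waves, and the recursion in Lemma 7, are modelled on Aharoni's proof of the countable Menger theorem [1]. Lemma 4 is a Gallai–Edmonds-type statement; for the finite structure theory see Sebő and Szegő [17]. The only external result used in Sections 2–4 is Mader's finite theorem.

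## 2. Frames

An *instance* is a graph with a set of coloured terminals. Subgraphs inherit terminals and colours.

An *arm* is a path, possibly trivial, that starts at a terminal and contains no other terminal. Its *colour* is the colour of that terminal, and its last vertex is its *tip*. In Sections 2–5, a *system* is a set of vertex-disjoint links and arms, and a *packing* is a system without arms. A system *misses* the terminals not on its paths. It is *perfect* if it misses none.

The *weight* $w(\mathcal A)$ of a finite system is the number of terminals on it. Thus links weigh $2$ and arms weigh $1$. Two systems $W,W'$ are *close* if $W\triangle W'$ is finite. In that case $W'$ is *heavier* than $W$ if $w(W'\setminus W)>w(W\setminus W')$. We write $W[\mathcal A]$ for the set of members of $W$ that meet a member of $\mathcal A$.

For a packing $\mathcal P$ the following are equivalent:

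- $\mathcal P$ is strongly maximal;
- no close packing is heavier;
- $|\mathcal A|\le|\mathcal P[\mathcal A]|$ for every finite packing $\mathcal A$.

The first implies the second. The second implies the third, by replacing $\mathcal P[\mathcal A]$ with $\mathcal A$. Assume the third, and let $\mathcal Q$ be a packing. Every finite $\mathcal A\subseteq\mathcal Q\setminus\mathcal P$ has $\mathcal P[\mathcal A]\subseteq\mathcal P\setminus\mathcal Q$, which settles the case that $\mathcal P\setminus\mathcal Q$ is finite. The infinite case follows because each member of $\mathcal Q\setminus\mathcal P$ contains its own vertex of $\bigcup(\mathcal P\setminus\mathcal Q)$.

We call such packings *optimal*. The same equivalences, and the same word, apply to systems of edge-disjoint $T$-paths, with "meet" meaning "share an edge".

A *frame* of an instance $H$ consists of a vertex set $U$, a partition of $V(H)\setminus U$ into *cells*, and an assignment of colours, called *labels*, to some vertices outside $U$, such that:

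- **(F1)** every terminal outside $U$ is labelled with its own colour;
- **(F2)** the ends of any edge between different cells are labelled, and their labels are equal.

By (F2):

> **(∗)** A path that avoids $U$ and has no labelled inner vertex lies in one cell, unless it is a single edge with equally labelled ends.

A packing *fills* the frame if we can *mark* on each of its links either one vertex of $U$ or two labelled vertices of a common cell, so that all vertices of $U$ are marked and each cell has at most one unmarked labelled vertex. Such marks are always considered fixed.

A *rooted frame* has a distinguished, possibly empty, cell $R$, its *root*. Its *rest* is the instance on $H[R]$ whose terminals are the labelled vertices of $R$, coloured by their labels. A packing *fills the frame outside $R$* if it avoids $R$ and fills the induced frame of $H-R$.

**Lemma 1.** *Suppose $\mathcal F$ fills a rooted frame outside its root $R$. Let $\mathcal A$ be a finite system with all tips in $U\cup R$. Then the rest has a finite system $\mathcal A'$, consisting of subpaths of members of $\mathcal A$ and with all its tips among those of $\mathcal A$, such that*
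$$w(\mathcal A)\le w(\mathcal A')+w(\mathcal F[\mathcal A]).$$

*Proof.* Each member of $\mathcal A$ that meets $U$ meets its own link of $\mathcal F$ marked in $U$. This accounts for its weight.

For an arm avoiding $U$, put into $\mathcal A'$ its final segment from its last labelled vertex. This segment lies in $R$ by (∗).

On a link avoiding $U$, choose two consecutive labelled vertices with different labels. By (∗), the segment between them lies in one cell. If that cell is $R$, put the segment into $\mathcal A'$. If $k$ chosen segments lie in a cell $K\ne R$, then at least $2k-1$ of their ends are marked. So they meet at least $k$ links of $\mathcal F$ marked in $K$. Summing gives the inequality. ∎

We use Mader's theorem [15] in the form given in [16]. In a finite instance, the maximum size of a packing is
$$\min\Big(|U_0|+\sum_{i=1}^n\lfloor|B_i|/2\rfloor\Big).$$
The minimum is over all vertex partitions $U_0,\dots,U_n$ such that every link avoiding $U_0$ has an edge inside some $U_i$. Here $B_i$ consists of the vertices of $U_i$ that are terminals or have a neighbour outside $U_0\cup U_i$.

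**Lemma 2.** *In any instance, a packing is optimal if and only if it fills a frame.*

*Proof.* Sufficiency is Lemma 1 with $R=\emptyset$. For necessity, let $\mathcal P$ be optimal in $H$, and fix a default colour.

First let $H$ be finite, and take a minimising partition. After deleting $U_0$ and all edges inside the sets $U_i$, each component contains terminals of at most one colour. Label each vertex of $\bigcup B_i$ with the colour of its component, using the default colour if that component has no terminal. This gives a frame with $U=U_0$ and cells $U_1,\dots,U_n$.

By (∗), each link of $\mathcal P$ contains a vertex of $U$ or two labelled vertices of a common cell. Mark accordingly. At most $|U|$ links are marked in $U$, and at most $\lfloor|B_i|/2\rfloor$ in $U_i$. By Mader's theorem equality holds throughout, so $\mathcal P$ fills the frame.

In general, consider the finite vertex sets $S$ that contain every link of $\mathcal P$ they meet. The links of $\mathcal P$ in $S$ form a maximum packing of $H[S]$, so they fill a frame $\Phi_S$. Take an ultrafilter on these sets that contains $\{S:S\supseteq S_0\}$ for every finite $S_0$.

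Declare a vertex to be in $U$, labelled, or marked if it is so in almost all $\Phi_S$. Put two vertices in the same cell if this holds in almost all $\Phi_S$. A labelled vertex gets the label it has in almost all $\Phi_S$ if there is one, and the default label otherwise. Every required condition concerns finitely many vertices at a time, so it passes to the limit. ∎

## 3. Waves

A *partial solution* is a system $W$ together with a vertex set $R$ such that the links of $W$ avoid $R$, each arm meets $R$ exactly in its tip, and every terminal in $R$ is a tip. Its *rest* is the instance on $H[R]$ whose terminals are the tips, coloured like their arms.

Given a partial solution $(W',R')$ of the rest, define $W*W'$ as follows. Keep the links of $W$. Prolong each path of $W'$, at each of its terminals, along the arm of $W$ ending there. Discard the remaining arms of $W$. Then $(W*W',R')$ is a partial solution with the same rest as $W'$. It is perfect exactly when both $W$ and $W'$ are.

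A *wave* is a system $W$ together with a rooted frame, with root $R$, such that:

- **(W1)** the links of $W$ fill the frame outside $R$;
- **(W2)** each arm meets $R$ exactly in its tip and has all its vertices labelled with its colour, and every labelled vertex of $R$ is a tip.

A wave is a partial solution, and the two meanings of "rest" agree. Terminals missed by a wave lie outside $U\cup R$. A wave is *trivial* if $R=V(H)$. It then consists of the trivial arms at all terminals. An instance is *loose* if it has only the trivial wave.

In Lemma 1, $w(\mathcal A')$ is at most the number of labelled vertices of $R$ on $\mathcal A$. Hence every wave satisfies
$$w(\mathcal A)\le w(W[\mathcal A])\quad\text{for all finite systems $\mathcal A$ with tips in }U\cup R.\tag{1}$$

**Composition.** If $W$ is a wave and $W'$ is a wave in its rest, then $W*W'$ is a wave. Use the old frame outside $R$ and the frame of $W'$ on $R$, keeping all marks. Condition (F2) survives because, by (F1) for $W'$, a labelled vertex of $R$ either keeps its label or enters the new set $U$.

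**Limits.** Consider a sequence $(W_\alpha)$ of waves of limit length, obtained by compositions and, at limit stages, by the construction we now describe. The roots $R_\alpha$ decrease. Links, marks and non-root cells persist. The status of a vertex in the frame is fixed once it has left the root. A tip keeps its label and its arm as long as it stays in the root.

Put $R=\bigcap R_\alpha$. Give each vertex outside $R$ its final status, and each vertex of $R$ its eventual label, if it has one. Take all the links, and the arms whose tips lie in $R$. An edge between different cells of this limit joins different cells at all late stages, so (F2) holds. The other conditions are immediate. So the limit is a wave.

**Lemma 3.** *Every instance has a wave with loose rest.*

*Proof.* Start with the trivial wave. Compose with a non-trivial wave of the current rest as long as one exists, and take limits at limit stages. The root shrinks at every successor step, so the process stops. ∎

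Let $\mathcal P$ be a packing that misses exactly one terminal. A colour $\gamma$ *reaches* a vertex $v$ if some perfect system close to $\mathcal P$ has exactly one arm, and this arm has colour $\gamma$ and tip $v$. Such a system is a *witness*. A vertex is *reached* if some colour reaches it.

**Lemma 4.** *Let $\mathcal P$ be a packing in $H$ that misses exactly one terminal $a$. Then $H$ has a wave $W$ such that:*

- (a) *$W$ arises from $\mathcal P$ by replacing some links by two disjoint end segments each;*
- (b) *no vertex of $U\cup R$ is reached;*
- (c) *every other vertex is reached, and if only one colour reaches it, then it is labelled with that colour.*

*Proof.* Let $\Gamma$ be a set of at least two colours containing all terminal colours. Call $(v,\gamma)\in V(H)\times\Gamma$ *blocked* if no colour other than $\gamma$ reaches $v$.

Build $H^+$ by adding a terminal $x$ of a new colour and, for each blocked pair $(v,\gamma)$, a path $vpqx$ through two new terminals. Here $p$ has colour $\gamma$ and $q$ has a second new colour. Add all the links $pq$ to $\mathcal P$. The resulting packing $\mathcal P^+$ misses exactly $a$ and $x$.

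A heavier close packing would be perfect. It would contain the link $xq$ for one blocked pair $(v,\gamma)$, and the links $p'q'$ for all other blocked pairs. Deleting $p$ from its link would show that a colour other than $\gamma$ reaches $v$, a contradiction. So $\mathcal P^+$ is optimal, and it fills a frame by Lemma 2.

Call a cell *special* if it contains an unmarked new terminal. The cell of $x$ is special. Moreover, every vertex $p$ lies in a special cell. Indeed, if the corresponding $q$ is in $U$, then $p$ is unmarked. Otherwise $q$ lies in the cell of $x$ by (F2). Then $q$ is marked, and so $p$ lies in that cell too.

Merge the special cells into a root and delete the new vertices. We obtain a rooted frame of $H$, filled by $\mathcal P$, in which all labelled vertices of the root $R$ are marked.

If $v\notin U\cup R$ and $(v,\gamma)$ is blocked, then (F2), applied to $vp$, shows that $v$ has label $\gamma$. An unreached vertex is in two blocked pairs. This proves (c).

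Suppose $P\in\mathcal P$ has no mark in $R$. Then no labelled vertex of $P$ is in $R$. Also, $P$ has at most one vertex in $U$. From a vertex of $P$ in $R$ we could therefore walk along $P$, avoiding $U$, to a first labelled vertex, and this vertex would lie in $R$ by (∗). So $P$ avoids $R$.

Suppose instead that $P$ has its two marks in $R$. Then $P$ avoids $U$. Let $Q$ be the segment from an end of $P$ to the nearer mark. Both ends of $Q$ are labelled. Its labelled vertices other than the mark are unmarked, so they lie outside $R$ and in distinct cells. By (∗), consecutive labelled vertices of $Q$ are adjacent and equally labelled. Thus $Q$ is an arm as required in (W2). Replacing each such $P$ by its two segments gives a wave $W$ satisfying (a).

Finally, suppose $\mathcal P'$ witnesses that a vertex of $U\cup R$ is reached, and put $\mathcal A=\mathcal P'\setminus\mathcal P$. By (1) and (a),
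$$w(\mathcal P\setminus\mathcal P')+1=w(\mathcal A)\le w(W[\mathcal A])\le w(\mathcal P[\mathcal A])\le w(\mathcal P\setminus\mathcal P').$$
This contradiction proves (b). ∎

A system $W$ is *saturated* if no close system with all its tips among those of $W$ is heavier. This holds whenever $w(\mathcal A)\le w(W[\mathcal A])$ for all finite systems $\mathcal A$ with tips among those of $W$. In particular, waves are saturated.

**Lemma 5.** *Suppose a saturated system $W$ in $H$ misses a terminal $a$. Then $H$ has a wave missing $a$. If, in addition, $p$ is a terminal missed by no saturated system, then $H-p$ has a wave missing $a$.*

*Proof.* Add to $W$ a trivial arm at every missed terminal other than $a$. Attach a new pendant terminal to every tip. Give all these terminals one new colour, and let $J$ be the set of them. Prolonging the arms to $J$ yields a packing $\mathcal P$ that misses exactly $a$.

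We claim that no terminal in $J$ is reached, and that under the additional assumption $p$ is not reached either. Suppose such a terminal $j$ is reached. The arm of the witness is trivial, so some packing close to $\mathcal P$ misses exactly $j$. Delete $J$ from its paths, and discard the added trivial arms that survive.

This gives a system $W'$ in $H$ that is close to $W$ and has its tips among those of $W$. It covers $a$ and every terminal other than $j$ that $W$ covers. If $j\in J$, then $W'$ is heavier than $W$, a contradiction. If $j=p$, then $W'$ is at least as heavy as $W$. So $W'$ is saturated and misses $p$, again a contradiction.

By Lemma 4, the enlarged instance has a wave missing $a$ for which all these unreached terminals lie in $U\cup R$. A terminal in $R$ forms a trivial arm, and a terminal in $U$ is the only mark of its link. We may therefore delete them from the graph, drop their paths from the system, and still have a wave. ∎

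**Lemma 6.** *Let $H$ be loose. Obtain $H'$ either by deleting one terminal, or by turning one non-terminal into a terminal of any colour. Then every wave in $H'$ is perfect.*

*Proof.* Let $v$ be the vertex concerned. Form $H^*$ from $H$ by attaching a pendant terminal $p$ to $v$. In the first case give $p$ a new colour. In the second give it the colour assigned to $v$.

Then $H'$ is the rest of a wave in $H^*$ whose only non-root cell is $\{p\}$. This wave consists of trivial arms and the path $pv$. In the first case $pv$ is a link marked at $v\in U$, and in the second it is an arm.

If $H'$ has an imperfect wave, then by composition so does $H^*$. Since $H=H^*-p$ has no imperfect wave, Lemma 5 shows that some saturated system in $H^*$ misses $p$. By Lemma 5 again, some wave in $H^*$ misses $p$.

For this wave $p\notin U\cup R$. Deleting $p$ leaves a wave in $H$, which must be trivial. So $R=V(H)$, and the labelled vertices of $R$ are just the terminals of $H$ with their own colours. Now the edge $pv$ violates (F2). ∎

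## 4. Countable instances

A *reduction* is a perfect partial solution with loose rest.

**Lemma 7.** *Let $G$ be a countable loose instance and $a$ a terminal. Then $G$ has a reduction in which $a$ lies on a link.*

*Proof.* Suppose not. We shall construct a saturated system missing $a$. By Lemma 5, this contradicts looseness. Fix an enumeration of $V(G)$ of order type at most $\omega$.

**Step 1: a sequence of waves.** We construct finite sets $\{a\}=Z_0\subseteq Z_1\subseteq\cdots$, each with $a$ as its only terminal, and perfect waves $W_n$ in $G-Z_n$ with loose rests $H_n$.

Let $R_n$ be the root of $W_n$ and $\mathcal F_n$ its set of links. Obtain $G_n$ from $G$ by deleting $R_n$ and all vertices on arms of $W_n$. Then $\mathcal F_n$ is a packing in $G_n$ that misses exactly $a$. "Reached at stage $n$" refers to this packing in $G_n$. We ensure that every vertex of $Z_n$ is reached at stage $n$.

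Lemmas 3 and 6 provide $W_0$, and $a$ is reached by its trivial arm. Suppose $W_n$ is defined.

*Claim. If $\gamma$ reaches $v$ at stage $n$, and $v$ has a neighbour on an arm $Q$ of $W_n$, then $Q$ has colour $\gamma$.*

Otherwise, join the arm of a witness to an initial segment of $Q$, forming a link. Together with the links of the witness and the other arms of $W_n$, this gives a perfect partial solution of $G$ in which $a$ lies on a link. Its rest is $H_n$ with the tip of $Q$ deleted. By Lemmas 3 and 6, that rest has a perfect wave with loose rest. Composing gives a reduction with $a$ on a link, contrary to our assumption. This proves the claim.

If no non-terminal of $H_n$ has a neighbour reached at stage $n$, change nothing. Otherwise let $z$ be the first such non-terminal, and let $\gamma$ reach a neighbour of $z$. Turn $z$ into a terminal of colour $\gamma$ in $H_n$. By Lemmas 3 and 6, the resulting instance $H_n'$ has a perfect wave $W'$ with loose rest $H'$.

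Extend the arm of a witness to $z$ and add the arms of $W_n$. This is a perfect partial solution of $G$ with rest $H_n'$. If $z$ lay on a link of $W'$, composing would give a reduction with $a$ on a link. So $z$ starts an arm $Q$ of $W'$. Let $e$ be its tip, which is a non-terminal of $H_n$. Put $Z_{n+1}=Z_n\cup\{e\}$.

Now $W_n$ is a wave in $G-Z_{n+1}$ with rest $H_n-e$. Also, $W'\setminus\{Q\}$, with the restricted frame, is a perfect wave in $H_n-e$ with rest $H'-e$. By Lemmas 3 and 6, $H'-e$ has a perfect wave $W''$ with loose rest. Set
$$W_{n+1}=W_n*(W'\setminus\{Q\})*W''.$$

We have $G_n\cup Q\subseteq G_{n+1}$, and the new links avoid $G_n\cup Q$. Adding the new links to a witness shows that a colour reaching a vertex at stage $n$ still reaches it at stage $n+1$. Extending the arm of our witness along $Q$ shows that $e$ is reached at stage $n+1$. This completes the recursion.

**Step 2: the limit.** Put $Z=\bigcup Z_n$, $G'=\bigcup G_n$ and $\mathcal F=\bigcup\mathcal F_n$. The vertices of $Z\setminus Z_n$ are unlabelled vertices of $R_n$. So the $W_n$ form a sequence of waves in $G-Z$ obtained by compositions. Let $W$ be its limit, with frame $\Psi$ and root $R=\bigcap R_n$. The set of links of $W$ is $\mathcal F$.

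Let $L$ be the set of vertices that lie on an arm of $W_n$ for all large $n$. Some arms may grow forever. They do not belong to $W$, but their vertices belong to $L$. We have
$$V(G)\setminus V(G')=L\cup R.$$
Every terminal outside $G'$ lies in $L$, and $\Psi$ labels each vertex of $L$ with the colour of its arms. The packing $\mathcal F$ in $G'$ misses exactly $a$, and all vertices of $Z$ are reached with respect to it. Moreover:

> **(†)** If $\gamma$ reaches $v$ with respect to $\mathcal F$ in $G'$, then every neighbour of $v$ outside $G'$ lies in $L$ and has $\Psi$-label $\gamma$.

Indeed, a witness differs from $\mathcal F$ in only finitely many paths, so $\gamma$ reaches $v$ at all late stages. A neighbour in $R\setminus L$ would be a non-terminal of every $H_n$. It would eventually be chosen as $z$ and leave the root, which is impossible. The statement about the label follows from the claim.

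**Step 3: a second frame.** Apply Lemma 4 to $\mathcal F$ in $G'$. Let $\Phi$ be the resulting frame and $S$ its root. Write $\mathcal F=\mathcal F^0\cup\mathcal F^1$, where the links in $\mathcal F^0$ are kept and those in $\mathcal F^1$ are replaced by end segments. By Lemma 4(b), $S\cap Z=\emptyset$.

Extend $\Phi$ to $G$ by enlarging its root to $S^+=S\cup L\cup R$ and giving the vertices of $L$ their $\Psi$-labels. Condition (F1) is clear. For (F2), let $v$ be a vertex in a non-root cell with a neighbour $u\notin V(G')$. By Lemma 4(c), $v$ is reached. By (†), $u\in L$, and the only colour reaching $v$ is the label of $u$. By Lemma 4(c) again, $v$ has that label.

So $\Phi$ is a rooted frame of $G$, and $\mathcal F^0$ fills it outside $S^+$.

**Step 4: $W$ is saturated in $G$.** Let $\mathcal A$ be a finite system in $G$ with tips in $R$. Lemma 1, applied to $\Phi$, gives a system $\mathcal A_1$ in the rest of $\Phi$, with tips in $R$, such that
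$$w(\mathcal A)\le w(\mathcal A_1)+w(\mathcal F^0[\mathcal A]).\tag{2}$$

Each terminal of that rest lies in $L$ or is the tip of an end segment of a link in $\mathcal F^1$. These segments meet $S^+$ only in their tips. Prolong the paths of $\mathcal A_1$ along them at all terminals of the second kind.

Let $G^*$ be $G-Z$ with all vertices of $L$ made terminals, coloured by their labels. The prolonged paths form a system $\mathcal A_2$ in $G^*$ with tips in $R$, and $w(\mathcal A_2)=w(\mathcal A_1)$. The links of $\mathcal F^0$ avoid $S^+$, and we prolonged only along links already met by $\mathcal A$. Therefore
$$\mathcal F[\mathcal A_2]\subseteq\mathcal F^1[\mathcal A].$$

The frame $\Psi$ is also a frame of $G^*$, and $\mathcal F$ fills it outside $R$. The labelled vertices of $R$ are the tips of $W$, and those that lie on $\mathcal A_2$ also lie on $\mathcal A$. If $k$ is the number of arms of $W$ met by $\mathcal A$, then Lemma 1 gives
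$$w(\mathcal A_2)\le k+w(\mathcal F^1[\mathcal A]).\tag{3}$$

Combining (2) and (3) yields $w(\mathcal A)\le w(W[\mathcal A])$. So $W$ is saturated in $G$. It misses $a$, which is the desired contradiction. ∎

**Theorem 8.** *Every countable instance has an optimal packing.*

*Proof.* By Lemma 3, take a wave $W$ with loose rest $G$. Enumerate the terminals of $G$ and start with the trivial reduction of $G$. If the next terminal lies on an arm of the current reduction, apply Lemma 7 to the current rest and the tip of that arm, and compose. Links persist under composition, so all the links obtained form a perfect packing $\mathcal P$ of $G$.

This packing is a wave of $G$ with $U=R=\emptyset$, one further cell, and only the terminals labelled. Hence $W*\mathcal P$ is a wave with empty root, that is, a packing that fills a frame. It is optimal by Lemma 2. ∎

## 5. Adding countably many vertices

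**Theorem 9.** *Let $H$ be any instance and $Z$ a countable vertex set. If $H-Z$ has an optimal packing $\mathcal P$, then $H$ has an optimal packing.*

*Proof.* We may assume that $H$ is simple and, by Theorem 8, uncountable. Let $\Omega$ be the disjoint union of $V(H)$ and the set of terminal colours. For $M\subseteq\Omega$, write $H[M]$ for the subgraph induced by the vertices in $M$. Call $M$ *closed* if it contains every link of $\mathcal P$ that it meets and the colour of each of its terminals.

A *piece* is a pair $(F,K)$ of disjoint finite subsets of $\Omega$ such that $K\neq\emptyset$ and both $F$ and $F\cup K$ are closed. Pieces $(F,K)$ and $(F,K')$ have the same *type* if there is a bijection $F\cup K\to F\cup K'$ that fixes $F$ pointwise and is an isomorphism with respect to vertices, adjacency, terminals, the colouring and the links of $\mathcal P$. There are only countably many types for each $F$.

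For each type, fix a maximal family of pieces of that type whose sets $K$ are pairwise disjoint. Closing off in $\omega$ steps, we find a countable closed set $M\supseteq Z$ with the following property: whenever a type has $F\subseteq M$ and its family is countable, $M$ contains all sets $K$ of that family.

Call a piece *external* if $F\subseteq M$ and $K\cap M=\emptyset$. By maximality, the family belonging to the type of an external piece is uncountable. We can therefore choose external pieces $(F_i,K_i)$, $i\in\mathbb N$, with pairwise disjoint sets $K_i$, such that every type of an external piece occurs infinitely often. Put
$$H^*=H[M]\cup\bigcup_i H[F_i\cup K_i].$$

By Theorem 8, $H^*$ has an optimal packing $\mathcal Q^*$. Let $\mathcal Q$ consist of $\mathcal Q^*$ and all links of $\mathcal P$ disjoint from $H^*$. We claim that $\mathcal Q$ is optimal in $H$.

Suppose $\mathcal Q'$ is a heavier close packing. Choose a finite non-empty set $K\subseteq\Omega\setminus M$ such that $M\cup K$ is closed, $M\cup K$ contains all paths of $\mathcal Q\triangle\mathcal Q'$, and $K$ contains each $K_i$ that it meets. No edge of $\mathcal Q'$ joins $K$ to a vertex outside $M\cup K$. Choose a finite $F\subseteq M$ such that $(F,K)$ is a piece and every edge of $\mathcal Q'$ leaving $K$ ends in $F$.

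Pick $j$ such that $(F_j,K_j)$ has the type of $(F,K)$, and $K_j$ avoids both $K$ and the finitely many links of $\mathcal Q$ that meet $F$. Every link of $\mathcal Q'$ meeting $K_j$ then lies inside $K_j$. Modify $\mathcal Q'$ in three steps:

1. Remove its links inside $K_j$.
2. In all remaining paths, replace each vertex of $K$ by its image in $K_j$.
3. Add the links of $\mathcal P$ inside $K$.

The paths changed in step 2 are still links. This is clear if both ends or neither end lie in $K$. If exactly one end lies in $K$, its colour either stays the same or becomes an element of $K_j$. The colour of the other end lies in $M\cup\bigcup_{i\ne j}K_i$, so the two colours still differ.

Since $\mathcal P$ is optimal in $H-Z$, step 1 removes at most as many links as $\mathcal P$ has in $K_j$. This is the number of links added in step 3.

The result is therefore a packing close to $\mathcal Q$ and heavier than it. It contains all links of $\mathcal P$ disjoint from $H^*$, and all its other links lie in $H^*$. This contradicts the optimality of $\mathcal Q^*$. ∎

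**Proof of Theorem B.** By Seymour and Thomas [18], in the form given by Bürger and Kurkofka [5, Theorem 3.2], every graph without an $\aleph_1$-regular tree minor has an ordinal rank of the following kind. The graphs of rank $0$ are countable. A graph of rank $\alpha>0$ has a countable vertex set whose deletion leaves only components of smaller rank.

A union of optimal packings of the components of an instance is optimal. So (1) follows by induction on the rank from Theorems 8 and 9, with the certificate given by Lemma 2.

For (2), take $G-T$ and, for every edge $tv$ with $t\in T$ and $v\notin T$, attach to $v$ a pendant terminal of colour $t$. Adding leaves does not create the excluded minor. Packings in this instance correspond exactly to systems of internally disjoint $T$-paths of length at least two. Apply (1) and add all edges inside $T$.

For (3), give all terminals different colours and take $\mathcal P$ from (1). Gallai's theorem [8] says that in a finite graph the maximum number of disjoint $T$-paths is
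$$\min_X\Big(|X|+\sum_Y\lfloor|Y\cap T|/2\rfloor\Big),$$
where $Y$ ranges over the components left after deleting $X$.

For each finite set $S$ as in the proof of Lemma 2, choose a minimising set $X_S$ in $G[S]$. By equality, the vertices of $X_S$ lie on distinct paths of $\mathcal P$. Also, no path in $G[S]-X_S$ joins two terminals that are both uncovered by the members of $\mathcal P$ avoiding $X_S$. Both properties pass to the set $X$ of vertices lying in almost all $X_S$, and they give (3). ∎

## 6. Edge-disjoint paths

In this section a *path system* is a set of edge-disjoint $T$-paths. A $T$-partition *certifies* a path system if (A1) and (A2) hold.

**Lemma 10.** *Under the hypothesis of Theorem A, there is an optimal path system.*

*Proof.* Define an instance $\Lambda(G)$ as follows. Its non-terminals are the edges of $G$, two being adjacent if they share a vertex outside $T$. For every incidence of an edge $e$ with a terminal $t$, attach to $e$ a pendant terminal of colour $t$. Every $T$-path gives a link whose non-terminals are its edges. Conversely, the non-terminals of any link contain the edge set of a $T$-path.

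We first show that $G$ has an optimal path system if and only if $\Lambda(G)$ has an optimal packing. An optimal path system gives an optimal packing, because $k$ disjoint links contain $k$ edge-disjoint $T$-paths.

Conversely, choose a $T$-path inside each link of an optimal packing. Let $\mathcal A$ be a finite path system, and let $\mathcal B$ be the set of links of the packing that contain an edge of $\mathcal A$. Suppose that exactly $m$ of the paths chosen in members of $\mathcal B$ are edge-disjoint from $\mathcal A$. Together with $\mathcal A$, they give $|\mathcal A|+m$ disjoint links that meet only members of $\mathcal B$. So $|\mathcal A|\le|\mathcal B|-m$, which is the number of chosen paths met by $\mathcal A$. Hence the chosen paths form an optimal system.

By Theorem 9 it follows that $G$ has an optimal path system whenever $G-F$ has one for some countable edge set $F$.

Every $T$-path is an edge inside $T$ or has its interior in one component of $G-T$. So we may treat these components separately, and assume that $G-T$ is connected and $T$ spans no edge.

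Let $G/T$ be obtained by identifying all terminals. By Laviolette's theorem [12, Theorem 3], the edge set of any graph can be partitioned into countable subgraphs so that every finite bond of one of the subgraphs is a bond of the whole graph. Here a bond is a minimal non-empty cut. Apply this to $G/T$.

A subgraph with an odd cut has an odd bond, and this bond equals $\delta_G(X)$ for some $X\subseteq V(G)\setminus T$. By hypothesis, only countably many of the subgraphs have an odd cut. Let $F$ be the countable set of their edges. A finite cut of $G/T-F$ is a disjoint union of even cuts of the remaining subgraphs. So $G-F$ is inner Eulerian.

The system given by Theorem J(1) is optimal in $G-F$, since its cuts show that no finite change can increase the number of paths ending at any terminal. ∎

Mader's edge theorem [14] states that, in a finite graph, the maximum size of a path system is the minimum over all $T$-partitions of
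$$m+\sum_Y\lfloor|\delta(Y)|/2\rfloor.$$
Here $m$ is the number of edges between different sets $X_t$, and $Y$ ranges over the components.

**Lemma 11.** *In any graph, a path system $\mathcal P$ is optimal if and only if some $T$-partition certifies it.*

*Proof.* For any $T$-partition, each $T$-path uses an edge between two sets $X_t$, or passes through a component $Y$ using two edges of $\delta(Y)$.

Suppose the partition certifies $\mathcal P$. Each edge of the first kind lies on its own member of $\mathcal P$, which meets no component. Any $k$ edge-disjoint paths through $Y$ contain at least $2k-1$ used edges of $\delta(Y)$, so they meet at least $k$ members of $\mathcal P$ through $Y$. Hence $\mathcal P$ is optimal.

Conversely, in a finite graph, equality in Mader's formula forces each path to make exactly one crossing of one of the two kinds, and forces (A2). So a minimising partition certifies $\mathcal P$.

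In general, fix $t_0\in T$. Consider the finite subgraphs $S$ that contain $t_0$ and every member of $\mathcal P$ with which they share an edge. Choose partitions $(X_t^S)$ certifying the part of $\mathcal P$ in $S$, and an ultrafilter as in Lemma 2.

Put $v$ into $X_t$ if $v\in X_t^S$ for almost all $S$. Put into $X_{t_0}$ every remaining vertex that lies in $\bigcup_tX_t^S$ for almost all $S$. Two vertices that almost always lie in a common set then lie in a common set $X_t$.

Each path has only finitely many decompositions as in (A1), so (A1) passes to the limit. A violation of (A2) is witnessed by one unused edge, or by two unused edges and a path joining them in a component. It would therefore occur in almost all $S$, which is impossible. ∎

**Lemma 12.** *Every optimal path system $\mathcal P$ has a certifying partition such that, for each component $Y$, either $Y$ is critical or $\delta(Y)$ is coverable.*

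*Proof.* Violations of (A1) and (A2) have finite witnesses. So the termwise union of a chain of certifying partitions is certifying. By Lemma 11 and Zorn's lemma, there is a maximal certifying partition $(X_t)$.

Let $Y$ be a component for which $\delta(Y)$ is not coverable. Then $\mathcal P$ induces a path system $\mathcal P_Y$ in $G_Y$ that uses all of $\delta(Y)$ except one edge $e_0$. Let $e\in\delta(Y)-e_0$, and let $P\in\mathcal P_Y$ contain $e$. We must show that $\delta(Y)-e$ is coverable.

In $G_Y-e$, the system $\mathcal P_Y\setminus\{P\}$ leaves exactly two edges of $\delta(Y)-e$ unused. If it is not optimal, a finite improvement uses all of $\delta(Y)-e$, and we are done.

Otherwise it has a certifying partition $(X_t')$ in $G_Y-e$. Because of the two unused edges, some $X_t'$ meets $Y$. By (A2), a path of unused edges in $G_Y-e$ with both ends in $\bigcup_tX'_t$ stays inside one set $X_t'$.

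Traverse $P$ starting with $e$. From the first vertex after its starting terminal that lies in $\bigcup_tX'_t$, the path stays in the set containing its other end. So $P$ satisfies (A1), and $(X_t')$ certifies $\mathcal P_Y$ in $G_Y$. Then $(X_t\cup X_t')$ certifies $\mathcal P$, contradicting maximality. ∎

We need two further known results, in their edge forms as stated in [10]. Let $s$ and $\tau$ be distinct vertices of any graph.

- **Aharoni–Berger [3].** There are edge-disjoint $s$–$\tau$ paths and an $s$–$\tau$ cut consisting of exactly one edge from each of them.
- **Pym's theorem, see Diestel–Thomassen [7].** Given two systems of edge-disjoint $s$–$\tau$ paths, there is a third that uses all edges at $s$ used by the first and all edges at $\tau$ used by the second.

**Proof of Theorem A.** Take $\mathcal P$ and $(X_t)$ from Lemmas 10 and 12. We modify both to obtain (A3).

*An auxiliary graph.* Build $N$ from the disjoint union of the graphs $G[X_t]$ and a new vertex $\tau$. For each $t$ and each $e\in\delta(X_t)$, add a copy of $e$ with the same end in $X_t$. Its other end is a new vertex $y_e$ if $e$ goes to a critical component, and is $\tau$ otherwise. An edge between two sets $X_t$ thus has two copies.

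For each critical component $Y$, let $e_Y$ be the edge of $\delta(Y)$ not used by $\mathcal P$, and write $y_Y=y_{e_Y}$. For each $e\in\delta(Y)-e_Y$, join $y_e$ to both $y_Y$ and $\tau$.

Every member of $\mathcal P$ gives two $T$–$\tau$ paths in $N$, and all these paths are edge-disjoint. Let $D$ be the set of their last edges. It contains all edges at $\tau$ except the copies of unused edges going to non-critical components.

Apply the Aharoni–Berger theorem with $T$ contracted. Let $\delta_N(S)$ be the resulting cut, where $T\subseteq S$ and $\tau\notin S$. Now contract $S$, and apply Pym's theorem to the final segments of the Aharoni–Berger paths and the final segments of the paths coming from $\mathcal P$. Prepend the initial segments of the Aharoni–Berger paths.

We obtain a system $\mathcal L$ of edge-disjoint $T$–$\tau$ paths that uses all of $D\cup\delta_N(S)$. Each of its paths has exactly one edge in $\delta_N(S)$.

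*Lifting $\mathcal L$ to $G$.* Let $Y$ be critical and $e\in\delta(Y)-e_Y$. The vertex $y_e$ has degree three and its edge to $\tau$ is used. So it lies on exactly one path of $\mathcal L$, and this path continues directly to $\tau$. The path arrives at $y_e$ either along $e$, or along $e_Y$ and then $y_Yy_e$. The second possibility occurs for at most one $e$, and it is the only way to use $e_Y$ or any other edge at $y_Y$.

Hence exactly one edge of $\delta(Y)$ is unused by $\mathcal L$. It also follows that no path of $\mathcal L$ returns to $\bigcup_tX_t$ after leaving it.

For a non-critical component $Y$, the system $\mathcal L$ uses either all of $\delta(Y)$ or the same edges of $\delta(Y)$ as $\mathcal P$. So for every component, the set of its boundary edges used by $\mathcal L$ is coverable. Also, both copies of every edge between two sets $X_t$ are used.

Join the initial segments of the paths of $\mathcal L$ along these edges and along covering systems of the components. This gives a path system $\mathcal P'$ in $G$. Put $X_t'=X_t\cap S$. Every path of $\mathcal L$ meets $S$ in an initial segment, so $\mathcal P'$ and $(X_t')$ satisfy (A1).

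*Unused edges.* Let $e\in\delta_G(X_t')$ be unused by $\mathcal P'$. All of $\delta_N(S)$ is used by $\mathcal L$, so $e$ leaves $X_t$, and both ends of its copy lie in $S$. Since $\tau\notin S$, we have $e\in\delta(Y)$ for a critical component $Y$, and $y_e\in S$.

Then $y_Y\in S$, because either $e=e_Y$ or $y_Y$ precedes $y_e$ on a path of $\mathcal L$. Every other vertex $y_f$ with $f\in\delta(Y)$ is joined to $y_Y$ by an unused edge, so it also lies in $S$. For $f\in\delta(Y)-e$, the end of $f$ outside $Y$ precedes $y_f$ on a path of $\mathcal L$, so it lies in $S$ as well.

Thus all neighbours of $Y$ lie in $\bigcup_tX'_t$. So $Y$ is a component of $(X_t')$ with the same graph $G_Y$, and $e$ is its only unused boundary edge. This proves (A2) and the first part of (A3).

*Odd cuts.* Let $Y$ be critical. If all edges of $\delta(Y)$ go to a single terminal in $G_Y$, then only the empty set is coverable, so $|\delta(Y)|=1$. Otherwise, for each terminal $t$ we may omit an edge not at $t$, and thereby cover all edges at $t$ in $G_Y$. Since $\delta(Y)$ is not coverable, Theorem J(2) shows that $G_Y$ is not inner Eulerian. In both cases $Y$ contains a set whose cut is odd. This proves (A3).

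Finally, $\mathcal P'$ is strongly maximal by Lemma 11. ∎

## 7. Remarks

The hypothesis of Theorem A was used only in Lemma 10. So every graph that has a strongly maximal system of edge-disjoint $T$-paths also has one satisfying (A1)–(A3). The remaining open problem is the existence of a strongly maximal system when there are uncountably many disjoint odd inner cuts.

Condition (A3) differs from Joó's Condition 5.5 in [10], which is defined by cycle covers that ignore which terminal each boundary edge leads to. I make no claim about that condition.
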